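\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbf{F}}

\title{A \texorpdfstring{$4/5$}{4/5} lower bound for binary sets
without four-dimensional flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=2^m$ with $m$ odd. We construct a set of $q^4-q^3$ points in
$\F_2^{5m}$ that contains no affine subspace of dimension four. This
raises the lower-bound exponent in the additive version of the
four-dimensional Erd\H{o}s box problem from $11/15$, the value given
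by random deletion, to $4/5$. The set is the graph of a polynomial
built from a cubic norm, and the proof reduces any four-dimensional
flat in it to an impossible identity between polynomials in one
variable. Bounds in every dimension and for colorings follow.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$t$-flat} in $\F_2^n$ is an affine subspace of dimension~$t$,
that is, a sumset $y_0+\{0,y_1\}+\cdots+\{0,y_t\}$ with $2^t$
elements. Write $\ex_t(n)$ for the largest size of a subset of
$\F_2^n$ that contains no $t$-flat. Up to a constant factor, this is
also the largest size of a simple binary matroid of rank at most $n+1$
with no restriction isomorphic to $\mathrm{AG}(t,2)$. It is one of the
degenerate cases left open by the Erd\H{o}s--Stone theorem for finite
geometries~\cite{GN15}; see~\cite{FY23}. The general bounds are
\begin{equation}\label{eq:known}
  \Omega\bigl(2^{(1-t/(2^t-1))n}\bigr)\le\ex_t(n)
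  \le O\bigl(2^{(1-1/2^{t-1})n}\bigr).
\end{equation}
The upper bound is due to Bonin and Qin~\cite{BQ00}, and the lower
bound comes from random deletion~\cite{KN23}. For $t=2$, Sidon sets
attain the upper exponent~\cite{BR60}.

This is the additive counterpart of the box problem of
Erd\H{o}s~\cite{Erd64}, which asks for the densest subset of $[N]^r$
containing no product of $r$ two-element sets. There, deletion has
been beaten in every dimension by Conlon, Pohoata, and
Zakharov~\cite{CPZ21}. Menezes recently settled the case
$r=3$~\cite{Men26a} and reached density $N^{-1/5}$ for
$r=4$~\cite{Men26b}. These constructions do not have the form
$x_1+\cdots+x_r\in A$ over $\F_2$, so they give no bound on $\ex_r(n)$.

For $t=4$, the best lower-bound exponent that we know of in the
literature is the $11/15$ of \eqref{eq:known}. Sets without $3$-flats
cannot take it beyond $3/4$, again by \eqref{eq:known}. We
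obtain~$4/5$.

\begin{theorem}\label{thm:main}
Let $q=2^m$ with $m$ odd. There is a subset of $\F_2^{5m}$ of size
$q^4-q^3$ that contains no $4$-flat.
\end{theorem}

Thus the density reached in~\cite{Men26b} for boxes is also attainable
for flats. We have not been able to improve the exponent for boxes
itself. The hypergraph $x_1+\cdots+x_4\in A$ associated with our
set~$A$ does contain boxes, although their four side vectors are
always linearly dependent.

The set is the graph of $(x,w)\mapsto w\N(x)+w^5$ on
$\F_{q^3}\times\F_q^\times$, where $\N$ is the norm to~$\F_q$. Norm
constructions go back to Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS96}.
The use of a cubic norm in characteristic~$2$ is taken
from~\cite{Men26a,Men26b}, and the idea of adjoining one scalar
coordinate to pass from three dimensions to four
from~\cite{Men26b}. The argument there splits the four sides of a box
into two pairs. A flat has no preferred splitting, and we compare
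degrees instead. Section~\ref{sec:lemma} describes the norm on a flat,
Section~\ref{sec:construction} proves the theorem, and
Section~\ref{sec:consequences} treats general~$n$ and colorings.

\section{A finite-field norm lemma}\label{sec:lemma}

Let $q=2^m$, $k=\F_q$, and $K=\F_{q^3}$, so that
$\N(x)=x\,x^q x^{q^2}$. Spans and linear independence are over~$k$
unless we say otherwise.

Let $E$ be a finite-dimensional vector space over~$\F_2$. For a
function $F$ from $E$ to $k$ or~$K$, put $D_yF(e)=F(e+y)+F(e)$. The
\emph{degree} of~$F$ is its least degree as a polynomial in coordinates
on~$E$, and $F$ is \emph{affine} if its degree is at most~$1$. The
\emph{additive part} of an affine function $F$ is $\ell=F+F(0)$, and
the \emph{rank} of $F$ or of~$\ell$ is $\dim_{\F_2}\ell(E)$. Powers of
functions are taken pointwise, so $\ell^2$ is again additive.

If $F\colon E\to k$ has degree at most~$d$, then
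\[
  [F]_d(y_1,\ldots,y_d)=D_{y_1}\cdots D_{y_d}F
\]
is a constant. It is an alternating $\F_2$-multilinear function of the
$y_i$, and it vanishes identically if and only if $F$ has degree less
than~$d$. We regard $[F]_d$ as an element of $\bigwedge^d\Hom(E,k)$.
Permanents and determinants agree in characteristic~$2$, so affine
functions $F_i$ with additive parts $\ell_i$ satisfy
\begin{equation}\label{eq:wedge}
  [F_1\cdots F_d]_d=\ell_1\wedge\cdots\wedge\ell_d.
\end{equation}
The same holds over~$K$. A form of this shape is called
\emph{decomposable}. Recall that if a nonzero form
$\ell_1\wedge\cdots\wedge\ell_d$ lies in $\bigwedge^dM$ for a
subspace~$M$, then every $\ell_i$ lies in~$M$.

We need two more standard facts.
\begin{itemize}
\item[(A)] If $\ell\colon E\to k$ is additive of rank at least~$j$,
then $\ell,\ell^2,\ldots,\ell^{2^{j-1}}$ are linearly independent.
\item[(B)] If $W\colon E\to k$ is affine of rank~$j$ and has no zero,
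then $1/W$ has degree exactly~$j$.
\end{itemize}
Fact~(A) holds because a nonzero polynomial of degree at most
$2^{j-1}$ cannot have $2^j$ roots. For~(B), which appears for instance
in~\cite{Car25}, note that $1/W$ factors through a $j$-dimensional
quotient of~$E$. Its $j$-fold difference along a basis of that quotient
is $\sum_{\alpha\in W(E)}1/\alpha=\Pi'(0)/\Pi(0)$, where
$\Pi(T)=\prod_{\alpha\in W(E)}(T+\alpha)$. Since $\Pi$ is an additive
polynomial plus a constant and has simple roots, $\Pi'$ is a nonzero
constant.

Now let $X\colon E\to K$ be affine, with additive part~$x$. Choose a
basis $a_1,\ldots,a_\rho$ of the span of $x(E)$, and write
\[
  x=s_1a_1+\cdots+s_\rho a_\rho.
\]
The additive maps $s_i\colon E\to k$ are linearly independent. Set
\[
  L=\Span\{s_1,\ldots,s_\rho\},\qquad
  L^{(2)}=\{\ell^2:\ell\in L\},\qquad
  M=L+L^{(2)}.
\]
Since squaring is an automorphism of~$k$, the set $L^{(2)}$ is a
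subspace of dimension~$\rho$.

\begin{lemma}\label{lem:norm}
The function $P=\N(X)$ has the following properties.
\begin{itemize}
\item[(i)] It has degree at most~$3$, and $[P]_3(y_1,y_2,y_3)\ne0$ if
and only if $x(y_1),x(y_2),x(y_3)$ are linearly independent. If
$\rho=3$, then $[P]_3$ is a nonzero multiple of
$s_1\wedge s_2\wedge s_3$. If $\rho\le2$, then $P$ has degree at
most~$2$ and $[P]_2\in\bigwedge^2M$.
\item[(ii)] If $\rho=1$, then $[P]_2=\N(a_1)\,s_1\wedge s_1^2$.
\item[(iii)] If $\rho=2$ and $x$ has rank at least~$3$, then
$[P]_2\ne0$. If in addition $[P]_2$ is decomposable, then $\dim M=3$.
\item[(iv)] If $P$ is affine, then $x$ has rank at most~$2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:wedge}, $[P]_3=x\wedge x^q\wedge x^{q^2}$. Its value at
$(y_1,y_2,y_3)$ is the Moore determinant
$\det\bigl(x(y_i)^{q^{j-1}}\bigr)_{i,j}$, which vanishes exactly when
the $x(y_i)$ are dependent. When $\rho=3$, the form equals
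$\det(a_i^{q^{j-1}})\,s_1\wedge s_2\wedge s_3$. When $\rho=0$, the
function $P$ is constant. When $\rho=1$, it is $\N(a_1)s_1^3$ plus an
affine function, which gives~(ii).

Suppose that $\rho=2$. Write $s,t,a,b$ for $s_1,s_2,a_1,a_2$, and
expand
\[
  \N(sa+tb)=n_0s^3+n_1s^2t+n_2st^2+n_3t^3.
\]
The element $\theta=b/a$ is not in~$k$, so its three conjugates
$\theta_1,\theta_2,\theta_3$ are distinct. The ratios $n_i/n_0$ are
their elementary symmetric functions, and hence
\begin{equation}\label{eq:disc}
  n_0n_3+n_1n_2
  =n_0^2(\theta_1+\theta_2)(\theta_2+\theta_3)(\theta_3+\theta_1)
  \ne0.
\end{equation}
The function $P$ differs from $\N(sa+tb)$ by a polynomial over~$k$ of
degree at most~$2$ in $s$ and~$t$. Since $s^2$ and $t^2$ are additive,
there is $\xi\in k$ with
\[
  [P]_2=s^2\wedge(n_0s+n_1t)+t^2\wedge(n_2s+n_3t)+\xi\,s\wedge t.
\]
This completes the proof of~(i).

For~(iii), consider the three possible dimensions of~$M$. If
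$\dim M=2$, then $s^2$ and $t^2$ are combinations of $s$ and~$t$. Every
$k$-valued function on $x(E)$ is then a combination of $1,s,t,st$, so
$|x(E)|\le4$, contrary to hypothesis. If $\dim M=3$, then $s^2$ and
$t^2$ are not both in~$L$, while $n_0s+n_1t$ and $n_2s+n_3t$ form a
basis of~$L$ by \eqref{eq:disc}. The image of $[P]_2$ in
$\bigwedge^2M/\bigwedge^2L\cong(M/L)\otimes L$ is therefore nonzero.
If $\dim M=4$, then the Pfaffian of $[P]_2$ in the basis
$s,t,s^2,t^2$ is $n_0n_3+n_1n_2\ne0$, so $[P]_2$ is neither zero nor
decomposable.

Finally, let $P$ be affine. Then $\rho\le2$ by~(i). If $\rho=1$,
then (ii) and~(A) show that $x$ has rank~$1$, and if $\rho=2$, then
(iii) shows that it has rank at most~$2$.
\end{proof}

\section{The construction}\label{sec:construction}

From now on $m$ is odd. Cubing is then a bijection of~$k$, so
\begin{equation}\label{eq:roots}
  T^4+\lambda T\ \text{ has at most two roots in $k$}
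  \qquad(\lambda\in k).
\end{equation}
Identify $\F_2^{5m}$ with $K\times k\times k$, and define
\begin{equation}\label{eq:set}
  A=\bigl\{(x,\,w,\,w\N(x)+w^5):x\in K,\ w\in k^\times\bigr\}.
\end{equation}

The factor $w$ will force the norm, on any $4$-flat in~$A$, to be a
polynomial in~$w$. The term $w^5$ keeps the degree of that polynomial
in $\{4,7\}$. On the other hand, the norm of a polynomial has degree
divisible by~$3$. Lemma~\ref{lem:norm} supplies a single variable in
which these degrees can be compared.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $|A|=q^3(q-1)$. Suppose that $A$ contains a $4$-flat, and
parametrize it by an affine map
$(X,W,Z)\colon E\to K\times k\times k$ with $E=\F_2^4$. Let $x,w,z$ be
the additive parts. Then $W$ has no zero, the map $(x,w)$ is injective,
and $P=\N(X)$ satisfies
\begin{equation}\label{eq:flat}
  P=Z/W+W^4.
\end{equation}
Define $\rho$, $L$, and $M$ from $X$ as in Section~\ref{sec:lemma}.
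Let $j$ be the rank of~$w$, and put $E_0=\ker w$. On $E_0$, the map $x$
is injective and $P$ is affine. Lemma~\ref{lem:norm}(iv) gives
$\dim E_0\le2$, so $j\ge2$.

We first show that $z$ vanishes on~$E_0$. Suppose that $z(\delta)\ne0$
for some $\delta\in E_0$. By \eqref{eq:flat},
\[
  D_\delta P=z(\delta)/W.
\]
The left side has degree at most~$2$, so $j=2$ by~(B). Extend $\delta$
to a basis $\delta,\delta'$ of~$E_0$, and then to a basis
$\delta,\delta',y_1,y_2$ of~$E$. By~(B) and the invariance of $W$
under~$\delta'$,
\[
  [P]_3(\delta,y_1,y_2)\ne0,\qquad
  [P]_3(\delta,\delta',y_1)=[P]_3(\delta,\delta',y_2)=0.
\]
By Lemma~\ref{lem:norm}(i), the vectors $x(\delta),x(y_1),x(y_2)$ are
independent, and $x(\delta')$ lies in $\Span\{x(\delta),x(y_i)\}$ for
both values of~$i$. Thus $x(\delta')\in k\,x(\delta)$. The restriction
of $x$ to $E_0$ now has rank~$2$ and spans a line. By
Lemma~\ref{lem:norm}(ii) and~(A), $P$ is not affine on~$E_0$, a
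contradiction.

So $z$ factors through $E/E_0$. By~(A), the maps
$w,w^2,\ldots,w^{2^{j-1}}$ form a basis of $\Hom(E/E_0,k)$. Hence there
are $c,c_0,\ldots,c_{j-1}\in k$ with $Z=c+\sum_{i<j}c_iW^{2^i}$, and
\begin{equation}\label{eq:P}
  P=c/W+\sum_{i<j}c_iW^{2^i-1}+W^4.
\end{equation}
In particular, $P$ is constant on each coset of~$E_0$.

Suppose that $j=2$. For $y\notin E_0$, the function $P$ is affine on
the three-dimensional space $E_0+\{0,y\}$, because it depends only on
which of two cosets contains its argument. Lemma~\ref{lem:norm}(iv)
gives $x(y)\in x(E_0)$. Thus $X(E)=X(E_0)$, and $P$ is constant on all
of~$E$. Then $W^5=Z+PW$ is affine, so $w\wedge w^4=0$ by
\eqref{eq:wedge}. This means that $w^4=\lambda w$ for some
$\lambda\in k$. As $w$ takes four values, \eqref{eq:roots} is violated.

Hence $j\ge3$, and we claim that $c=0$. The function $W^{2^i-1}$ is a
product of $i$ affine functions, so every term on the right of
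\eqref{eq:P} other than $c/W$ has degree less than~$j$. By~(B), it is
enough to see that $P$ has degree less than~$j$. This is clear for
$j=4$. For $j=3$, let $\delta$ be the nonzero element of~$E_0$. Then
$x(\delta)\ne0$ and $D_\delta P=0$, so Lemma~\ref{lem:norm}(i) gives
$\rho\le2$, and $P$ has degree at most~$2$. We have therefore shown
that
\begin{equation}\label{eq:G}
  \N(X)=G(W),\qquad G(T)=c_3T^7+T^4+c_2T^3+c_1T+c_0,
\end{equation}
where $c_3=0$ if $j=3$.

We will contradict \eqref{eq:G} as follows. Suppose that $H$ is an
$\F_2$-subspace of~$E$ and $u\colon H\to k$ is additive and injective.
Suppose also that, on~$H$, the maps $x$ and $w$ are nonzero additive
polynomials in~$u$, of degrees $d$ and~$d'$, with
\begin{equation}\label{eq:small}
  3d<|H|,\qquad d'\deg G<|H|.
\end{equation}
Because $u$ takes values in~$k$, the two sides of \eqref{eq:G} are
polynomials in~$u$ of degrees exactly $3d$ and $d'\deg G$. They agree
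at $|H|$ points, so $3d=d'\deg G$. This is impossible, since $d'$ is a
power of~$2$ and $\deg G\in\{4,7\}$. Three cases remain.

If $c_3\ne0$, then $j=4$ and
$[P]_3=c_3\,w\wedge w^2\wedge w^4\ne0$. By Lemma~\ref{lem:norm}(i),
$L=\Span\{w,w^2,w^4\}$. So $x$ is an additive polynomial in~$w$ of
degree exactly~$4$, and \eqref{eq:small} holds with $H=E$, $u=w$,
$d=4$, and $d'=1$.

If $c_3=c_2=0$, then $P$ is affine, with additive part $w^4+c_1w$. By
Lemma~\ref{lem:norm}(iv), $\ker x$ has at least four elements. On
$\ker x$, the map $w$ is injective and $P$ is constant. This
contradicts \eqref{eq:roots}.

Suppose finally that $c_3=0$ and $c_2\ne0$. Then $P$ has degree~$2$,
with
\begin{equation}\label{eq:two_form}
  [P]_2=c_2\,w\wedge w^2\ne0.
\end{equation}
By Lemma~\ref{lem:norm}(i), we have $\rho\in\{1,2\}$ and $w,w^2\in M$.
Every element of $M$ vanishes on $\ker x$. Since $(x,w)$ is injective,
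it follows that $x$ is injective.

Assume first that $x$ maps some $\F_2$-subspace $H$ of dimension at
least~$3$ into a line~$ka$; this includes the case $\rho=1$. Write
$x=ua$ on~$H$, where $u$ is injective. Lemma~\ref{lem:norm}(ii) and
\eqref{eq:two_form} give, on~$H$,
\[
  c_2\,w\wedge w^2=\N(a)\,u\wedge u^2\ne0.
\]
Hence $w$ and $w^2$ restrict to nonzero elements of $\Span\{u,u^2\}$.
As $u,u^2,u^4$ are independent, $w$ is a multiple of~$u$ on~$H$. Thus
\eqref{eq:small} holds with $d=d'=1$.

Otherwise $\rho=2$, and $\dim M=3$ by Lemma~\ref{lem:norm}(iii). So
$L\cap L^{(2)}\ne0$, and there is a nonzero $u\in L$ with $u^2\in L$.
If $u^2$ were a multiple of~$u$, then $\ker u$ would have dimension~$3$
by~(A), and $x$ would map it into a line. We have excluded this, so
\[
  L=\Span\{u,u^2\},\qquad M=\Span\{u,u^2,u^4\}.
\]
Thus $x$ is an additive polynomial in~$u$ of degree exactly~$2$, and
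$u$ is injective because $x$ is. The maps $u,u^2,u^4,u^8$ are
independent, so $w,w^2\in M$ forces $w\in\Span\{u,u^2\}$. Now
\eqref{eq:small} holds with $H=E$, $d=2$, and $d'\le2$. This last
contradiction proves the theorem.
\end{proof}

\section{Consequences}\label{sec:consequences}

Restricting to subspaces removes the condition on the dimension.

\begin{corollary}\label{cor:lower}
Every integer $n\ge1$ satisfies
\[
  \ex_4(n)>2^{4n/5-3},
\]
and $\displaystyle\limsup_{n\to\infty}\ex_4(n)/2^{4n/5}\ge1$.
\end{corollary}

\begin{proof}
Let $m$ be the least odd integer with $5m\ge n$, so that $m<n/5+2$.
The set $A$ has density
\[
  \frac{q-1}{q^2}\ge\frac1{2q}>2^{-n/5-3}
\]
in $\F_2^{5m}$. It has at least this density on some coset of an
$n$-dimensional subspace, which proves the first statement. The second
follows by taking $n=5m$.
\end{proof}

Let $R(c)$ be the least~$n$ such that every coloring of $\F_2^n$ with
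$c$ colors has a monochromatic $4$-flat. The upper bound in
\eqref{eq:known} gives $R(c)\le8\log_2c+O(1)$.

\begin{corollary}\label{cor:coloring}
If $m$ is odd, then $R(2^{m+1})>5m$. Consequently,
\[
  R(c)>5\log_2c-15\qquad(c\ge4).
\]
\end{corollary}

\begin{proof}
The points $(x,w,z)$ with $w\ne0$ are partitioned by the $q$ translates
$A+(0,0,\alpha)$, where $\alpha\in k$. The remaining points are
partitioned by the $q$ sets $\{(x,0,\N(x)+\alpha):x\in K\}$, which
contain no $4$-flat by Lemma~\ref{lem:norm}(iv). This colors
$\F_2^{5m}$ with $2q$ colors. For general~$c$, take the largest odd $m$
with $2^{m+1}\le c$; then $m>\log_2c-3$.
\end{proof}

The exponent of $\ex_4(n)$ now lies between $4/5$ and $7/8$. We do not
know whether the upper value is correct, whether the deletion exponent
in \eqref{eq:known} can be improved for any $t\ge5$, or whether
Theorem~\ref{thm:main} has an analogue for four-dimensional Hilbert
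cubes in the integers.

\end{document}
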